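# A short proof of convergence of the alternate Lagrangian scheme for spatially inhomogeneous evolutionary games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almi, Morandotti and Solombrino proved that an alternate Lagrangian scheme converges to the unique solution of a nonlinear continuity equation on $\mathbb R^d\times\mathcal P(U)$. Their proof uses a well-posedness theorem that rests on the superposition principle in Banach spaces. We give a short, self-contained proof of the whole statement, including existence and uniqueness. The scheme itself constructs the solution, and uniqueness follows by testing the equation with a minimum of moving cones. The proof also covers their two implicit schemes. In all three cases it gives first-order convergence on every bounded time interval.

## 1. Statement and background

### Setting

Let $U$ be a compact metric space. Give $\mathrm{Lip}(U)$ the norm $\|\varphi\|_{\rm Lip}=\|\varphi\|_\infty+\mathrm{Lip}(\varphi)$, and let $\|\cdot\|_{\rm BL}$ be the dual norm. Let $\mathcal F(U)$ be the closed span of the probability measures $\mathcal P(U)$ in $\mathrm{Lip}(U)'$. Put
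$$E=\mathbb R^d\times\mathcal F(U),\qquad \|(x,\lambda)\|=|x|+\|\lambda\|_{\rm BL},\qquad Y=\mathbb R^d\times\mathcal P(U).$$
The set $\mathcal P(U)$ is compact and convex, and its elements have norm $1$. Hence $E$ is a separable Banach space, and $B_R=\{y\in Y:\|y\|\le R\}$ is compact and convex.

Let $\mathcal P_1(Y)$ be the set of probability measures $\Psi$ on $Y$ with $m_1(\Psi)=\int\|y\|\,d\Psi<\infty$. It carries the distance
$$W_1(\mu,\nu)=\sup\Big\{\int f\,d(\mu-\nu): f \text{ bounded and 1-Lipschitz on } Y\Big\}.$$

For $\Psi\in\mathcal P_1(Y)$ we are given a field $b_\Psi=(v_\Psi,\mathcal T_\Psi):Y\to E$. We use the following assumptions.

* **(A1)** For each $R$ there is $L_R$ such that, for $y,y'\in B_R$ and $\Psi,\Psi'\in\mathcal P(B_R)$,
$$\|b_\Psi(y)-b_{\Psi'}(y')\|\le L_R\big(\|y-y'\|+W_1(\Psi,\Psi')\big).$$
* **(A2)** There is $M$ such that $\|b_\Psi(y)\|\le M(1+\|y\|+m_1(\Psi))$ for all $y$ and $\Psi$.
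* **(A3)** For each $R$ there is $\alpha_R>0$ such that, for $(x,\lambda)\in B_R$ and $\Psi\in\mathcal P(B_R)$,
$$\langle\mathcal T_\Psi(x,\lambda),1\rangle=0,\qquad \mathcal T_\Psi(x,\lambda)+\alpha_R\lambda\ge0.$$

These are immediate from the hypotheses $(v_1)$–$(v_3)$ and $(\mathcal T_0)$–$(\mathcal T_3)$ of [1].

Fix $T>0$ and a probability measure $\widehat\Psi$ on $Y$ with compact support $S$. A *solution* of
$$\partial_t\Psi_t+\operatorname{div}(b_{\Psi_t}\Psi_t)=0,\qquad \Psi_0=\widehat\Psi,\tag{1}$$
is a curve $\Psi\in C([0,T];\mathcal P_1(Y))$ starting at $\widehat\Psi$ such that
$$\int\phi(t,\cdot)\,d\Psi_t-\int\phi(0,\cdot)\,d\widehat\Psi=\int_0^t\!\!\int\big(\partial_s\phi+D\phi[b_{\Psi_s}]\big)\,d\Psi_s\,ds\tag{2}$$
for all $t\in[0,T]$ and $\phi\in C^1_b([0,T]\times E)$. Here $C_b^1$ means bounded, with bounded continuous Fréchet differential. Solutions are not assumed to have compact support.

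### The scheme

Let $0<\tau\le1$. We record the state after $i$ steps of the agent starting at $y\in S$ as $Z_i(y)=(X_i(y),\Lambda_i(y))$. Set $Z_0(y)=y$ and $\Psi^\tau_{i\tau}=(Z_i)_\#\widehat\Psi$. For $0\le i<\lceil T/\tau\rceil$, first update the labels:
$$\Lambda_{i+1}=\Lambda_i+\tau\,\mathcal T_{\Psi^\tau_{i\tau}}(Z_i).\tag{3}$$
Then update the positions, using the new labels:
$$\widetilde Z_i=(X_i,\Lambda_{i+1}),\qquad X_{i+1}=X_i+\tau\,v_{(\widetilde Z_i)_\#\widehat\Psi}(\widetilde Z_i).\tag{4}$$
Let $Z^\tau_t$ be the piecewise affine interpolation with $Z^\tau_{i\tau}=Z_i$, and let $\Psi^\tau_t=(Z^\tau_t)_\#\widehat\Psi$. Since push-forwards compose, for $\tau=T/k$ this is exactly the curve $\Psi^k$ of [1, Section 3].

**Theorem 1.** *Assume (A1)–(A3). Then (1) has exactly one solution $\Psi$. For all small $\tau$ the scheme (3)–(4) is well defined, and*
$$\sup_{0\le t\le T}W_1(\Psi^\tau_t,\Psi_t)\le C\tau,$$
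*with $C$ independent of $\tau$.*

### Previous results

The convergence in Theorem 1 is the main theorem of Almi, Morandotti and Solombrino [1, Theorem 3.3]. Their proof has two parts.

1. They derive an approximate weak formulation, extract a subsequence by the Ascoli–Arzelà theorem, and pass to the limit.
2. They identify the limit using the well-posedness theorem of Morandotti and Solombrino [3, Theorem 3.5]. That theorem builds on Ambrosio, Fornasier, Morandotti and Savaré [2]. It uses Brezis's theorem on differential equations in convex sets and, for uniqueness, the superposition principle in Banach spaces [2, Theorems 5.2 and 5.3].

They also prove convergence of two implicit variants. One is for replicator dynamics [1, Theorem 4.5]. The other is for reversible Markov chains and holds for short times [1, Theorem 5.12].

Part 1 can be replaced by the classical error estimate for Euler polygons, combined with Dobrushin's coupling [4]. In $\mathbb R^n$, Piccoli and Rossi [5] proved first-order convergence of a Lagrangian scheme by a Cauchy-sequence argument. Such estimates, however, compare only measures already known to be transported along trajectories. One must still show that every weak solution is of this kind.

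The usual duality argument for this tests the equation with a function composed with the flow. Here the flow is only Lipschitz, and is defined only on a convex subset of a Banach space that may be infinite-dimensional. So that function need not be an admissible test function. The proofs I know under (A1)–(A3) use the superposition principle at this point.

### What is new

The main new ingredient is a direct uniqueness proof by an explicit test function (Step 4 below). It removes the superposition principle. The rest of the proof needs no prior existence theorem, no approximate weak formulation and no subsequences. Beyond calculus and integration, we use only Gronwall's lemma, the Hahn–Banach and Riesz theorems, and compactness of the probability measures on a compact space.

Section 3 reduces each implicit scheme to one short lemma. For Markov chains, this improves the consistency error of [1] from $\tau^{1/4}$ to $\tau$ and removes the short-time restriction.

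Steps 1 and 2 are the classical polygon method applied in a space of maps, and I claim no novelty for the rate in Theorem 1. See [6] for a systematic use of such liftings. The test function is McShane's extension formula [7] with moving vertices. Smoothing the norm through finite maxima of linear functionals is borrowed from the $C^1$ duality lemma in [2, Section 2.1]. Lipschitz extensions of test functions were used for a different uniqueness problem in [8].

All numbering and comparisons refer to the arXiv version of [1]. I have not compared with the full text of the journal version.

## 2. Proof of Theorem 1

Throughout, $C$ denotes constants independent of $\tau$, $i$ and $t$.

### Step 1. The scheme stays in a fixed ball

Let $r_i=\sup_S\|Z_i\|$ and $R=r_0e^{3M(T+1)}$. As long as the labels are probability measures, we have $r_i\ge1$ and $\|\widetilde Z_i\|=\|Z_i\|$. Then (A2) gives
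$$r_{i+1}\le r_i+\tau M(1+2r_i)\le(1+3M\tau)\,r_i.$$
So, *whatever the label update*, all $Z_i$ and $\widetilde Z_i$ take values in $B_R$ as long as the labels stay in $\mathcal P(U)$.

For the update (3) they do stay there if $\tau\alpha_R\le1$. Indeed, for $(x,\lambda)\in B_R$ and $\Psi\in\mathcal P(B_R)$, assumption (A3) shows that
$$\lambda+\tau\mathcal T_\Psi(x,\lambda)=(1-\tau\alpha_R)\lambda+\tau\big(\mathcal T_\Psi(x,\lambda)+\alpha_R\lambda\big)$$
is a positive functional on $\mathrm{Lip}(U)$ with value $1$ at the constant $1$. Such a functional is bounded for the supremum norm, so it is a probability measure by Riesz's theorem. By induction, the scheme is well defined.

From now on, the only further property of the label update that we use is
$$\sup_S\big\|\Lambda_{i+1}-\Lambda_i-\tau\,\mathcal T_{\Psi^\tau_{i\tau}}(Z_i)\big\|_{\rm BL}\le C\tau^2.\tag{5}$$
For (3), the left side is zero.

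### Step 2. The scheme converges to a solution

Consider the Banach space of bounded Borel maps $S\to E$ with the supremum norm. Let $\mathcal C$ be the closed convex subset of maps with values in $B_R$. For $Z,Z'\in\mathcal C$, the definition of $W_1$ gives
$$W_1(Z_\#\widehat\Psi,Z'_\#\widehat\Psi)\le\|Z-Z'\|_\infty.\tag{6}$$
By (A1) and (A2), the map
$$F(Z)=b_{Z_\#\widehat\Psi}\circ Z$$
is therefore bounded and $2L_R$-Lipschitz on $\mathcal C$.

Let $i\tau<t<(i+1)\tau$. By (4), the position component of $\dot Z^\tau_t$ equals that of $F(\widetilde Z_i)$. By (5), its label component is within $C\tau$ of that of $F(Z_i)$. Since $F$ is bounded, both $Z_i$ and $\widetilde Z_i$ are within $C\tau$ of $Z^\tau_t$. Hence
$$\|\dot Z^\tau_t-F(Z^\tau_t)\|_\infty\le C\tau.\tag{7}$$
For two step sizes $\tau,\tau'$, it follows that
$$\|Z^\tau_t-Z^{\tau'}_t\|_\infty\le C(\tau+\tau')+2L_R\int_0^t\|Z^\tau_s-Z^{\tau'}_s\|_\infty\,ds.$$
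By Gronwall's lemma, the left side is at most $C(\tau+\tau')$. So $Z^\tau$ converges uniformly to a continuous curve $(Z_t)_{t\in[0,T]}$ in $\mathcal C$, and $\|Z^\tau_t-Z_t\|_\infty\le C\tau$. For the rest of this section, $Z_t$ denotes this limit.

Integrating (7) and letting $\tau\to0$ gives $Z_t=Z_0+\int_0^tF(Z_s)\,ds$. Put $\Psi_t=(Z_t)_\#\widehat\Psi$. For each $y\in S$, the curve $s\mapsto Z_s(y)$ is then $C^1$, with
$$\tfrac{d}{ds}Z_s(y)=b_{\Psi_s}(Z_s(y)),\qquad Z_0(y)=y.\tag{8}$$
Applying the chain rule to $\phi(s,Z_s(y))$ and integrating in $s$ and $y$ gives (2). By (6), $\Psi$ is continuous and $W_1(\Psi^\tau_t,\Psi_t)\le C\tau$.

It remains to show that an arbitrary solution $\mu$ of (1) equals $\Psi$.

### Step 3. The solution $\mu$ has bounded support

Write $\langle x\rangle=(1+|x|^2)^{1/2}$. Since $\mu$ is $W_1$-continuous, $m_1(\mu_s)$ is bounded. So (A2) gives $|v_{\mu_s}(x,\lambda)|\le c_0\langle x\rangle$ for some $c_0$.

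Choose a nondecreasing $\chi\in C^1_b(\mathbb R)$ that vanishes exactly on $(-\infty,\log r_0]$. Use (2) for $\mu$ with
$$\phi(s,x,\lambda)=\chi(\log\langle x\rangle-c_0s).$$
Since $|\nabla\log\langle x\rangle|\le1/\langle x\rangle$, the integrand on the right of (2) is nonpositive. Also $\phi\ge0$, and $\phi(0,\cdot)=0$ on $S$. Thus $\phi(t,\cdot)=0$ holds $\mu_t$-almost everywhere, which means $\langle x\rangle\le r_0e^{c_0t}$.

Enlarge $R$ so that all $\mu_t$ belong to $\mathcal P(B_R)$, and put $L=L_R$.

### Step 4. The solution $\mu$ equals $\Psi$

Let $w(s)=W_1(\mu_s,\Psi_s)$. Fix $t\in[0,T]$, a bounded 1-Lipschitz function $f$ on $Y$, and $\varepsilon\in(0,1)$. We shall test the equation for $\mu$ with a smooth version of
$$(s,z)\mapsto\inf_{y\in S}\Big\{f(Z_t(y))+e^{L(t-s)}\|z-Z_s(y)\|\Big\}.$$
Each cone in this infimum follows a trajectory, and it flattens fast enough to absorb the Lipschitz variation of the field.

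*Smoothing.* For $a\in\mathbb R^m$ and $\beta=\varepsilon^{-1}\log(m+1)$, put
$$\operatorname{smax}(a)=\beta^{-1}\log\sum_{j=1}^m e^{\beta a_j},\qquad \operatorname{smin}(a)=-\operatorname{smax}(-a).$$
Both functions are smooth, their gradients are probability vectors, and $0\le\operatorname{smax}-\max\le\varepsilon$.

The set $B_R-B_R$ is compact. By the Hahn–Banach theorem, there are finitely many $\ell_i\in E'$ of norm at most $1$ with $\max_i\ell_i(z)\ge\|z\|-\varepsilon$ on this set. Compose $\operatorname{smax}_i\ell_i$ with a smooth bounded 1-Lipschitz function equal to the identity on $[-1,2R+1]$. This gives $N\in C^1_b(E)$ with
$$\|DN\|\le1,\qquad \big|N(z)-\|z\|\big|\le\varepsilon\quad\text{for }z\in B_R-B_R.$$

*The test function.* The graph of $Z_t$ lies in the compact set $S\times B_R$, so it is totally bounded. Choose $y_1,\dots,y_m\in S$ such that every $y\in S$ has an index $j$ with
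$$\|y-y_j\|+\|Z_t(y)-Z_t(y_j)\|\le\varepsilon.$$
Write $z_j(s)=Z_s(y_j)$ and define
$$\phi_j(s,z)=f(z_j(t))+e^{L(t-s)}N(z-z_j(s)),\qquad \phi=\operatorname{smin}(\phi_1,\dots,\phi_m).$$
Then $\phi\in C^1_b([0,T]\times E)$. Since $f$ is 1-Lipschitz,
$$\phi(t,z)\ge f(z)-2\varepsilon\qquad(z\in B_R).\tag{9}$$
By the choice of the points $y_j$,
$$\phi(0,y)\le f(Z_t(y))+3e^{LT}\varepsilon\qquad(y\in S).\tag{10}$$
For $z\in B_R$ and $s\le t$, equation (8) and (A1) give, with $z_j=z_j(s)$,
$$\begin{aligned}\partial_s\phi_j+D\phi_j[b_{\mu_s}(z)]&=e^{L(t-s)}\Big(DN(z-z_j)\big[b_{\mu_s}(z)-b_{\Psi_s}(z_j)\big]-L\,N(z-z_j)\Big)\\&\le Le^{L(t-s)}\big(\|z-z_j\|+w(s)-N(z-z_j)\big)\\&\le Le^{LT}\big(w(s)+\varepsilon\big).\end{aligned}\tag{11}$$
At each point, the differential of $\phi$ is a convex combination of those of the $\phi_j$. So $\phi$ satisfies the final bound in (11) too.

*Conclusion.* Insert (9), (10) and (11) into (2) for $\mu$:
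$$\int f\,d\mu_t-\int f\,d\Psi_t\le(2+3e^{LT})\,\varepsilon+Le^{LT}\int_0^t\big(w(s)+\varepsilon\big)\,ds.$$
Let $\varepsilon\to0$ and take the supremum over $f$. This gives $w(t)\le Le^{LT}\int_0^tw(s)\,ds$, so $w\equiv0$ by Gronwall's lemma. ∎

**Remark.** The rate is sharp. Take $d=1$, $v_\Psi(x,\lambda)=x$, $\mathcal T=0$, $\widehat\Psi=\delta_{(1,\lambda)}$ and $\tau=T/k$. The error at time $T$ is $e^T-(1+\tau)^k\sim\frac12Te^T\tau$.

## 3. The implicit schemes

In this section $v$ satisfies the bounds in (A1) and (A2). The position update (4) is unchanged. The label update (3) is replaced by a minimisation: $\Lambda_{i+1}(y)$ minimises (12) or (13) below, with $(x,\lambda)=Z_i(y)$ and $\Psi=\Psi^\tau_{i\tau}$.

Minimisers exist by compactness and lower semicontinuity. As in [1], the push-forwards presuppose a Borel choice of minimiser. Any such choice is allowed.

**Theorem 2.** *For every $T>0$, the conclusions of Theorem 1 hold for:*

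* *(a) the replicator scheme (12), for every compactly supported $\widehat\Psi$;*
* *(b) the Markov scheme (13), for every compactly supported $\widehat\Psi$ such that $\min_h\lambda_h\ge\eta$ on $S$ for some $\eta>0$.*

The hypotheses on $\widehat\Psi$ are those of [1, Theorems 4.5 and 5.12].

The labels are now probability measures by construction, so Step 1 confines the scheme to $B_R$, with $R=r_0e^{3M(T+1)}$. Assumption (A3) was used nowhere else. It therefore suffices to check (A1) and (A2) for $\mathcal T$, and to prove (5).

### 3.1. Replicator dynamics

Let $J:(\mathbb R^d\times U)^2\to\mathbb R$ be locally Lipschitz, with $|J(x,u,x',u')|\le M_J(1+|x|+|x'|)$. Define
$$p_{x,\Psi}(u)=\int_Y\!\int_U J(x,u,x',u')\,d\lambda'(u')\,d\Psi(x',\lambda'),\qquad \mathcal T_\Psi(x,\lambda)=\Big(p_{x,\Psi}-\int p_{x,\Psi}\,d\lambda\Big)\lambda.$$
Assumption (A2) follows from $\|\mathcal T_\Psi(x,\lambda)\|_{\rm BL}\le2\|p_{x,\Psi}\|_\infty$.

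For (A1), note that on each ball the inner integral is Lipschitz in $(x,u,x',\lambda')$. Hence $p_{x,\Psi}$ is bounded in $\mathrm{Lip}(U)$ there, and it is Lipschitz in $(x,\Psi)$ for the supremum norm. Now (A1) follows from the inequality
$$\|\varphi\lambda-\varphi'\lambda'\|_{\rm BL}\le\|\varphi-\varphi'\|_\infty+\|\varphi'\|_{\rm Lip}\|\lambda-\lambda'\|_{\rm BL}.$$

The new label minimises
$$\rho\mapsto-\frac14\int p_{x,\Psi}\,d\rho+\frac1{2\tau}\mathrm{HS}^2(\rho,\lambda)\qquad\text{over }\mathcal P(U).\tag{12}$$
Here $\mathrm{HS}=\arccos(1-H^2/2)$ is the spherical Hellinger distance, and
$$H(\rho,\lambda)=\big\|\sqrt{d\rho/d\nu}-\sqrt{d\lambda/d\nu}\,\big\|_{L^2(\nu)}$$
for any measure $\nu$ dominating $\rho$ and $\lambda$.

We use only that $\mathrm{HS}^2=g(H^2)$, where $g$ is increasing, smooth near $0$, and satisfies $g(0)=0$, $g'(0)=1$ and $g(h)\ge h$. The formula printed in [1, (4.3)] places the squares differently and corresponds to $g(h)=2\arcsin(h/2)$. That function has the same properties, so both readings are covered.

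**Lemma 3.** *Let $(x,\lambda)\in B_R$ and $\Psi\in\mathcal P(B_R)$. For $\tau\le\tau_0$, every minimiser $\rho$ of (12) satisfies*
$$\|\rho-\lambda-\tau\mathcal T_\Psi(x,\lambda)\|_{\rm BL}\le C\tau^2.$$
*The constants $C,\tau_0>0$ do not depend on $x,\lambda,\Psi$.*

*Proof.* Put $p=p_{x,\Psi}$ and $\nu=\lambda+\rho$. Write $\lambda=a^2\nu$ and $\rho=q^2\nu$ with $a,q\ge0$. Then $a$ and $q$ are unit vectors of $L^2(\nu)$, and $H=\|q-a\|_2$. Comparing $\rho$ with $\lambda$ in (12) gives
$$\frac{H^2}{2\tau}\le\frac14\int p\,(q^2-a^2)\,d\nu\le\frac12\|p\|_\infty H.$$
So $H\le C\tau$.

For any unit vector $\zeta\in L^2(\nu)$, the measure $\zeta^2\nu$ is a competitor, and $\||\zeta|-a\|_2\le\|\zeta-a\|_2$. Hence $q$ is a local minimiser on the unit sphere of
$$\zeta\mapsto-\frac14\int p\,\zeta^2\,d\nu+\frac1{2\tau}\,g(\|\zeta-a\|_2^2).$$
The gradient at $q$ is therefore parallel to $q$. In other words, $a+\frac\theta2pq$ is a constant multiple of $q$, where $\theta=\tau/g'(H^2)=\tau+O(\tau^3)$. Taking the scalar product with $q$ determines the constant:
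$$a=\Big(1-\frac{H^2}2-\frac\theta2\,(p-\bar p)\Big)q,\qquad \bar p=\int p\,d\rho.$$
Squaring gives $\lambda=\big(1-\tau(p-\bar p)+O(\tau^2)\big)\rho$, with a remainder that is uniform on $U$. Thus
$$\|\rho-\lambda-\tau\mathcal T_\Psi(x,\rho)\|_{\rm BL}\le C\tau^2.$$
In particular $\|\rho-\lambda\|_{\rm BL}\le C\tau$. By (A1), we may replace $\mathcal T_\Psi(x,\rho)$ by $\mathcal T_\Psi(x,\lambda)$. ∎

Lemma 3 gives (5) and proves Theorem 2(a).

### 3.2. Reversible Markov chains

Let $U$ have $n$ points, so that $\mathcal P(U)$ is the closure of the open simplex $\Delta\subset\mathbb R^n$. We use the Euclidean norm, which is equivalent to $\|\cdot\|_{\rm BL}$. Put
$$\Delta_\delta=\{\lambda\in\Delta:\min_h\lambda_h\ge\delta\},\qquad V=\Big\{\xi\in\mathbb R^n:\sum_h\xi_h=0\Big\}.$$

Let $\mathcal T_\Psi(x,\lambda)=Q(x,\Psi)\lambda$. As in [1], assume the following.

* $Q$ has nonnegative off-diagonal entries and zero column sums.
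* For each $(x,\Psi)$ there is a unique $\sigma\in\Delta$ with $Q_{hl}\sigma_l=Q_{lh}\sigma_h$ for all $h,l$.
* $Q$ is Lipschitz on each compact set $\Pi_R=\{|x|\le R\}\times\mathcal P(B_R)$, and $|Q(x,\Psi)|\le M_Q(1+|x|+m_1(\Psi))$.

The last assumption gives (A1) and (A2).

We suppress $(x,\Psi)$ from the notation. The entropy and the Onsager matrix of Maas [9] and Mielke [10] are
$$\mathcal E(\lambda)=\sum_h\lambda_h\log\frac{\lambda_h}{\sigma_h},\qquad K(\lambda)=\sum_{h<l}Q_{hl}\sigma_l\,\Phi\Big(\frac{\lambda_h}{\sigma_h},\frac{\lambda_l}{\sigma_l}\Big)(e_h-e_l)\otimes(e_h-e_l),$$
where $\Phi(a,b)=\int_0^1a^sb^{1-s}\,ds$ is the logarithmic mean.

The graph with edges $\{Q_{hl}>0\}$ is connected. Otherwise, rescaling $\sigma$ on one component and normalising would contradict its uniqueness. So for $\lambda\in\Delta$, the matrix $K(\lambda)$ is positive definite on $V$. Let $G(\lambda)$ be its inverse on $V$. The associated Riemannian distance is given by
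$$\mathsf d^2(\lambda,\rho)=\inf_\gamma\mathcal A(\gamma),\qquad \mathcal A(\gamma)=\int_0^1\langle G(\gamma)\dot\gamma,\dot\gamma\rangle\,ds,$$
where $\gamma$ ranges over $C^1$ curves in $\Delta$ from $\lambda$ to $\rho$. As in [1], $\mathcal E$ and $\mathsf d$ are extended to $\overline\Delta$ by continuity. The new label minimises
$$\rho\mapsto\mathcal E(\rho)+\frac1{2\tau}\mathsf d^2(\lambda,\rho)\qquad\text{over }\overline\Delta.\tag{13}$$

We need three facts, with constants uniform over $(x,\Psi)\in\Pi_R$.

**(i)** We have $G\ge cI$ on $\Delta$ for some $c>0$, and hence $\mathsf d(\lambda,\rho)\ge\sqrt c\,|\lambda-\rho|$. Indeed, $\Phi(a,b)\le\max(a,b)$, so the coefficients in $K$ are at most $\max(Q_{hl},Q_{lh})$.

**(ii)** On each $\Delta_\delta$, both $G$ and $\nabla\mathcal E$ are bounded and Lipschitz. To see this, note that the ratios $\sigma_h/\sigma_l=Q_{hl}/Q_{lh}$ along a spanning tree determine $\sigma$. The edges of the tree persist under small changes of $Q$, so $\sigma$ is continuous in $(x,\Psi)$. Hence $G$, $\nabla\mathcal E$ and their $\lambda$-derivatives are continuous on the compact set $\Pi_R\times\Delta_\delta$.

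**(iii)** For $\xi\in V$, we have $\langle\nabla\mathcal E(\lambda),\xi\rangle=-\langle G(\lambda)Q\lambda,\xi\rangle$. Indeed, $\Phi(a,b)(\log a-\log b)=a-b$, so
$$\big(K(\lambda)\nabla\mathcal E(\lambda)\big)_h=\sum_{l\ne h}(Q_{lh}\lambda_h-Q_{hl}\lambda_l)=-(Q\lambda)_h.$$

**Lemma 4.** *Let $\delta>0$, $(x,\Psi)\in\Pi_R$ and $\lambda\in\Delta_\delta$. For $\tau\le\tau_0$, every minimiser $\rho$ of (13) satisfies*
$$|\rho-\lambda-\tau Q\lambda|\le C\tau^2.$$
*The constants $C,\tau_0>0$ depend on $R$ and $\delta$, but not on $x,\Psi,\lambda$.*

*Proof.* By (i), minimality and the convexity of $\mathcal E$,
$$\frac{c}{2\tau}|\rho-\lambda|^2\le\frac{\mathsf d^2(\lambda,\rho)}{2\tau}\le\mathcal E(\lambda)-\mathcal E(\rho)\le|\nabla\mathcal E(\lambda)|\,|\rho-\lambda|.$$
So both $|\rho-\lambda|$ and $\mathsf d(\lambda,\rho)$ are at most $C\tau$. In particular, $\rho\in\Delta$ for small $\tau$.

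We now compare $\rho$ with the explicit step $\lambda+\tau Q\lambda$. Put $\xi=\lambda+\tau Q\lambda-\rho$, so that $\xi\in V$ and $|\xi|\le C\tau$. Take a curve $\gamma$ from $\lambda$ to $\rho$ with $\mathcal A(\gamma)\le\mathsf d^2(\lambda,\rho)+\tau^4$, and set $\tilde\gamma(s)=\gamma(s)+s\xi$.

By (i), $\int_0^1|\dot\gamma|^2\,ds\le C\tau^2$. So both curves stay within $C\tau$ of $\lambda$, and hence in $\Delta_{\delta/2}$ for small $\tau$. By (ii),
$$\begin{aligned}\mathcal A(\tilde\gamma)-\mathcal A(\gamma)&=\int_0^1\big\langle(G(\tilde\gamma)-G(\gamma))\dot\gamma,\dot\gamma\big\rangle\,ds+\int_0^1\big\langle G(\tilde\gamma)(2\dot\gamma+\xi),\xi\big\rangle\,ds\\&\le\big\langle G(\lambda)\big(2(\rho-\lambda)+\xi\big),\xi\big\rangle+C\tau^2|\xi|.\end{aligned}$$
By (ii) and (iii),
$$2\tau\big(\mathcal E(\rho+\xi)-\mathcal E(\rho)\big)\le-2\tau\langle G(\lambda)Q\lambda,\xi\rangle+C\tau^2|\xi|.$$
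The curve $\tilde\gamma$ joins $\lambda$ to $\rho+\xi$. By minimality of $\rho$, the two left sides therefore add up to at least $-\tau^4$. Since $\rho-\lambda-\tau Q\lambda=-\xi$, adding the two inequalities gives
$$c|\xi|^2\le\langle G(\lambda)\xi,\xi\rangle\le C\tau^2|\xi|+\tau^4.$$
Hence $|\xi|\le C\tau^2$. ∎

*Proof of Theorem 2(b).* Let $\kappa$ bound all $|Q_{hh}|$ on $\Pi_R$, and put $\delta=\eta e^{-(\kappa+1)(T+1)}$. Note that $(Q\lambda)_h\ge-\kappa\lambda_h$. If $\lambda\in\Delta_\delta$ and $\tau$ is small, Lemma 4 gives
$$\rho_h\ge\big(1-\kappa\tau-C\tau^2/\delta\big)\lambda_h\ge e^{-(\kappa+1)\tau}\lambda_h.$$
By induction, every component of $\Lambda_i$ is at least $\eta e^{-(\kappa+1)i\tau}\ge\delta$ for $i\le\lceil T/\tau\rceil$. So Lemma 4 applies at every step and gives (5). ∎

## References

1. S. Almi, M. Morandotti, F. Solombrino, *An alternate Lagrangian scheme for spatially inhomogeneous evolutionary games*, arXiv:2005.07479 (2020). Journal version: *A multi-step Lagrangian scheme for spatially inhomogeneous evolutionary games*, J. Evol. Equ. 21 (2021), 2691–2733.
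2. L. Ambrosio, M. Fornasier, M. Morandotti, G. Savaré, *Spatially inhomogeneous evolutionary games*, Comm. Pure Appl. Math. 74 (2021), 1353–1402.
3. M. Morandotti, F. Solombrino, *Mean-field analysis of multipopulation dynamics with label switching*, SIAM J. Math. Anal. 52 (2020), 1427–1462.
4. R. L. Dobrushin, *Vlasov equations*, Funct. Anal. Appl. 13 (1979), 115–123.
5. B. Piccoli, F. Rossi, *Transport equation with nonlocal velocity in Wasserstein spaces: convergence of numerical schemes*, Acta Appl. Math. 124 (2013), 73–105.
6. G. Cavagnari, G. Savaré, G. E. Sodini, *A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces*, arXiv:2305.05211.
7. E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. 40 (1934), 837–842.
8. L. Caravenna, G. Crippa, *A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation*, arXiv:1812.06817.
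9. J. Maas, *Gradient flows of the entropy for finite Markov chains*, J. Funct. Anal. 261 (2011), 2250–2292.
10. A. Mielke, *Geodesic convexity of the relative entropy in reversible Markov chains*, Calc. Var. Partial Differential Equations 48 (2013), 1–31.
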